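\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[Uniqueness of the limit cycle in feedback loops]
{Uniqueness of the limit cycle in three- and four-stage negative feedback loops with saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the feedback loop $(D+b_1)\cdots(D+b_n)z+g(z)=0$, where $D=d/dt$, $n=3$ or $4$, the $b_i$ are
arbitrary positive rates, and $g$ is odd, increasing, and concave on $[0,\infty)$. This equation describes
phase-shift oscillators and symmetric models of Goodwin type. Periodic orbits have long been known to exist
when the equilibrium is unstable, but their uniqueness and stability have remained open. Let $p_*$ be the
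critical gain of the linear loop. We prove that for $g'(\infty)<p_*<g'(0)$ there is exactly one periodic
orbit. It is hyperbolic, and it attracts every solution outside a manifold of codimension two. The proof
combines a sharp inequality for the Floquet multipliers of linear equations of order three and four
with a zero number analysis of the wave form.
\end{abstract}

\subjclass[2020]{34C25, 34C12, 34D23, 93C10}
\keywords{cyclic feedback system, phase-shift oscillator, uniqueness of limit cycles, zero number,
Floquet multipliers, long time behavior}
\maketitle

\section{Introduction}

A basic result on self-sustained oscillations, due to Li\'enard and to Levinson and Smith \cite{LS}, says that
a planar oscillator of van der Pol type with an odd nonlinearity has exactly one limit cycle, and that this cycle
attracts every nonconstant solution. Oscillators of the third order were first treated by Friedrichs \cite{F}
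and Rauch \cite{R}. They obtained periodic solutions from fixed point theorems, a method which gives no information
on the number of these solutions or on their stability.

This paper is devoted to the uniqueness problem for the negative feedback loop
\begin{equation}\label{S}
\left\{
\begin{array}{ll}
x_j'=-b_jx_j+x_{j+1}, & 1\leqslant j\leqslant n-1,\\
x_n'=-b_nx_n-g(x_1). &
\end{array}
\right.
\tag{$S$}
\end{equation}
With $z:=x_1$ and $D:=d/dt$, this system is equivalent to
\begin{equation}\label{E}
P(D)z+g(z)=0,\qquad P(\lambda):=\prod_{i=1}^n(\lambda+b_i)=\lambda^n+e_1\lambda^{n-1}+\cdots+e_n .
\tag{$E$}
\end{equation}
In electronics, \eqref{E} is the phase-shift oscillator, in which a saturating amplifier is connected
to a low-pass RC ladder, usually of three or four sections. In control theory it is a Lur'e system whose plant has
real poles and no zeros. In biology it is a model of Goodwin type for end product repression. For example, if the
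last variable is produced at the rate $K/(1+e^{a(x_1-\theta)})$ with $K=2\theta e_n$, then $x_1-\theta$
solves \eqref{E} with $g(z)=\frac K2\tanh\frac{az}{2}$.

The existence theory for such loops is well developed. Tyson \cite{T} and Hastings, Tyson and Webster \cite{HTW}
found a periodic orbit when the equilibrium is unstable. Mallet-Paret and Smith \cite{MS} proved a
Poincar\'e--Bendixson theorem for monotone cyclic feedback systems. Recently, Katz, Giordano and Margaliot
\cite{KGM} gave an explicit set of initial data whose solutions approach some periodic orbit, and Ivanov and
Lani-Wayda \cite{IL} constructed an invariant disc bounded by a periodic orbit, allowing also a delay.
These results do not exclude several nested cycles. Tyson \cite[p.~312]{T} already observed that simulations
suggest a globally attracting cycle and that this is much harder to prove than existence. The question is open even
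for concrete examples: Miranda-Villatoro, Forni and Sepulchre \cite[Remark 5.1]{MFS} point out that their
analysis of the loop with rates $1,2,3$ and $g(z)=10\tanh(10z)$ leaves uniqueness undecided.

Away from bifurcation points, uniqueness is known mainly in two situations.
\begin{itemize}
\item[(i)] \emph{Piecewise linear systems}, for which the flow can be computed. See Hastings \cite{Ha} and Glass and
Pasternack \cite{GP}. For relays and piecewise linear saturations, \cite{GMD,SSG} give sufficient conditions for
global stability which are checked numerically for each given system.
\item[(ii)] \emph{Scalar first order delay equations}, for which orbits can be compared in a phase plane.
See Kaplan and Yorke \cite{KY}, Nussbaum \cite{N}, Cao \cite{C}, and Krisztin and Walther \cite{KW}.
This method extends to rings in which all stages are identical \cite{GK,YCW}.
\end{itemize}
The loop \eqref{S} with a smooth nonlinearity belongs to neither class.

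Our standing assumption is
$$
(H)\hskip 12mm
\left\{
\begin{array}{l}
n\in\{3,4\},\quad 0<b_1\leqslant b_2\leqslant\cdots\leqslant b_n;\\
g\in C^1(\R) \mbox{ is odd},\quad g'>0 \mbox{ in }\R,\quad g' \mbox{ is nonincreasing in } [0,\infty).
\end{array}
\right.\hskip 12mm
$$
The ordering of the rates is no restriction, because \eqref{E} does not depend on it. Positive coupling constants
in \eqref{S} can be removed by scaling. Examples of $g$ are $K\tanh z$, $K\arctan z$ and $Kz/(1+|z|)$.
We write $g'(\infty):=\lim_{z\to\infty}g'(z)$, and $\bar f$ denotes the mean value of a periodic function $f$.
The \emph{critical frequency} $\omega_0>0$ and the \emph{critical gain} $p_*:=-P(i\omega_0)$ are given by
\begin{equation}\label{crit}
\begin{array}{lll}
n=3: & \omega_0^2=e_2, & p_*=e_1e_2-e_3=\prod_{i<j}(b_i+b_j),\\[1mm]
n=4: & \omega_0^2=e_3/e_1, & p_*=e_2\omega_0^2-\omega_0^4-e_4=e_1^{-2}\prod_{i<j}(b_i+b_j).
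\end{array}
\end{equation}
By the Routh--Hurwitz criterion, all roots of $P+p$ have negative real part when $0\leqslant p<p_*$.
When $p>p_*$, two roots have positive real part and the other $n-2$ have negative real part.

Let us outline the approach. We show that \emph{every} periodic orbit is asymptotically stable. Uniqueness then
follows because the basins of these orbits are open and partition a connected set. The linearization along a periodic
solution $z$ is
\begin{equation}\label{lin}
P(D)y+p(t)y=0,
\end{equation}
with $p(t)=g'(z(t))$. Stability is a consequence of two facts.

{\it Fact 1. For any positive periodic $p$ with $\bar p<p_*$, the product of the two largest Floquet multipliers
of \eqref{lin} has modulus less than $1$.} No pointwise bound on $p$ is required.

{\it Fact 2. If $g'(0)\neq p_*$, every nonconstant periodic solution of \eqref{E} satisfies $\ov{g'(z)}<p_*$.}
The reason is that $z$ passes quickly through the region near $0$, where $g'$ is large, and stays
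longer near its extrema, where $g'$ is small.

The theorems are stated in Section 2. Section 3 recalls the zero number and proves Fact 1. Section 4 describes the
profiles of periodic solutions and proves Fact 2. The proofs of the theorems are completed in Section 5.

\section{Main Results}

Since $g$ is globally Lipschitz, all solutions of \eqref{S} exist for $t\in\R$. The origin is the only
equilibrium. We set
$$
W^s:=\{x(0)\in\R^n : x(t)\to0 \mbox{ as } t\to\infty\}.
$$
If $g'(0)>p_*$, the origin is a hyperbolic saddle and $W^s$ is an immersed $C^1$ manifold of dimension $n-2$.
Periodic solutions and periodic orbits of \eqref{S} and \eqref{E} are always understood to be nonconstant.

There are three regimes, according to the position of $p_*$ relative to the slopes of $g$. The first one belongs to
classical absolute stability theory (cf.\ \cite{CN}), and we include it only to complete the picture.

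\begin{thm}\label{thm:small}
Assume $(H)$ and $g'(0)<p_*$. Then every solution of \eqref{S} tends to $0$ as $t\to\infty$.
\end{thm}

The next theorem is the principal result. If $g$ is bounded, its hypothesis says only that the origin is
linearly unstable.

\begin{thm}\label{thm:main}
Assume $(H)$ and $g'(\infty)<p_*<g'(0)$. Then
\begin{itemize}
\item[(i)] the system \eqref{S} has exactly one periodic orbit $\{X(t):t\in\R\}$;
\item[(ii)] $n-1$ of its Floquet multipliers lie in the open unit disc;
\item[(iii)] there is $\delta>0$ such that every solution with $x(0)\notin W^s$ satisfies
$$
|x(t)-X(t+t_0)|\leqslant Ce^{-\delta t}\quad\mbox{for } t\geqslant0,
$$
where $t_0$ and $C$ depend on $x(0)$.
\end{itemize}
\end{thm}

\noindent
In the example from \cite{MFS} mentioned above, $p_*=60$ and $g'(0)=100$, so the cycle is unique.
If the saturation is too weak, there is no cycle.

\begin{thm}\label{thm:large}
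Assume $(H)$, $g'(0)>p_*$ and $g'(\infty)\geqslant p_*$. Then every solution of \eqref{S} with
$x(0)\notin W^s$ is unbounded on $[0,\infty)$.
\end{thm}

We also obtain information on the wave form.

\begin{thm}\label{thm:profile}
Under the assumptions of Theorem \ref{thm:main}, let $z$ be the first component of $X$, let $2L$ be its minimal
period and $M:=\max z$. After a shift of time the following hold.
\begin{itemize}
\item[(i)] $z(t+L)\equiv-z(t)$, $z(0)=-M$, $z'>0$ in $(0,L)$, and $z''$ has exactly one zero in $(0,L)$.
\item[(ii)] $L>\pi/\omega_0$, $g(M)<p_*M$ and $\ov{g'(z)}<p_*$.
\item[(iii)] If $n=3$ or $b_1=b_2$, then the closed curve $(z,z')$ is strictly convex.
\end{itemize}
\end{thm}

To our knowledge, Theorem \ref{thm:main} is the first uniqueness theorem for \eqref{S} with a smooth
saturating nonlinearity that covers all rates and all gains above the critical one. We comment on the relation of
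the proof to earlier work, and on its scope.

1. {\it A mean value criterion for stability.} The use of the second compound equation to prove orbital stability
is due to Muldowney \cite{M}, and the positivity of this equation for negative feedback loops is known
(cf.\ \cite{WM}). For $n=3$, Kemp \cite{K} excluded periodic solutions under the pointwise condition $g'<p_*$.
No such pointwise condition can hold in Theorem \ref{thm:main}, since every cycle crosses $z=0$.
Proposition \ref{prop:floquet} shows that only the mean of the slope matters, and that the threshold is still $p_*$.

2. {\it Shape of the derivative.} The zero number of \cite{MS} shows that a periodic solution has one maximum
per period. To estimate $\ov{g'(z)}$ we need the finer property that $z'$ is unimodal and,
in the main case, log-concave between consecutive zeros. We obtain it by factoring $P+p_0$ for a suitable constant $p_0$.

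3. {\it Scope.} We do not treat loops with $n\geqslant5$, nor nonlinearities which are not odd about the
equilibrium. In particular, uniqueness for Goodwin's original model with a Hill function remains open.

\section{Preliminaries}

From now on $(H)$ is assumed. For a function $y$ we put
$$
y_1:=y,\qquad y_{j+1}:=(D+b_j)y_j\quad(1\leqslant j\leqslant n),\qquad \mathbf y:=(y_1,\dots,y_n).
$$
Thus $y_{n+1}=P(D)y$, and $z$ solves \eqref{E} if and only if $\mathbf z$ solves \eqref{S}.

\subsection{Zero number and limit sets}
For $\xi\in\R^n$ with nonzero components, let $N(\xi)\in\{1,3\}$ be the number of sign changes in the sequence
$\xi_1,\dots,\xi_n,-\xi_1$. With $\xi_0:=-\xi_n$ and $\xi_{n+1}:=-\xi_1$, the function $N$ extends continuously
to the open cone
$$
\OO:=\{\xi\in\R^n : \xi_{j-1}\xi_{j+1}<0 \mbox{ whenever } \xi_j=0,\ 1\leqslant j\leqslant n\}.
$$
We use the following results of Mallet-Paret and Smith.

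\begin{lem}[\cite{MS}]\label{lem:MS}
{\rm (i)} Let $p$ be continuous and positive, and let $y\not\equiv0$ solve \eqref{lin}. Then $\mathbf y(t)\in\OO$
except at isolated times, and $N(\mathbf y(t))$ decreases strictly when $t$ passes through an exceptional time.

{\rm (ii)} The $\omega$-limit set of a solution of \eqref{S} which is bounded on $[0,\infty)$ is an equilibrium, or a periodic
orbit, or a union of equilibria and of orbits which approach equilibria as $t\to\pm\infty$.
\end{lem}

\begin{lem}\label{lem:limit}
Assume $g'(0)\neq p_*$. If a solution of \eqref{S} is bounded on $[0,\infty)$, then its $\omega$-limit set is
$\{0\}$ or a periodic orbit.
\end{lem}

\begin{proof}
By Lemma \ref{lem:MS}(ii) it suffices to exclude orbits homoclinic to $0$. There are none if $g'(0)<p_*$, since
the origin is then asymptotically stable. Let $g'(0)>p_*$, and let $E^u$, $E^s$ be the unstable and stable
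subspaces of the linearization at $0$, that is, of \eqref{lin} with $p\equiv g'(0)$. We claim that
\begin{equation}\label{EuEs}
E^u\setminus\{0\}\subset\{\xi\in\OO:N(\xi)=1\},\qquad E^s\setminus\{0\}\subset\{\xi\in\OO:N(\xi)=3\}.
\end{equation}

Let $\lambda$ be a root of $P+g'(0)$ with ${\rm Im}\,\lambda>0$, and put $\phi_j:=\arg(\lambda+b_j)\in(0,\pi)$.
The sum of the $\phi_j$ is an odd multiple of $\pi$. If $y={\rm Re}(ce^{\lambda t})$ with $c\neq0$, then $y_j(t)$ is a positive
multiple of $\cos(\arg c+t\,{\rm Im}\,\lambda+\phi_1+\cdots+\phi_{j-1})$. Hence
$N(\mathbf y(t))=\pi^{-1}\sum\phi_j$ for almost all $t$, and by Lemma \ref{lem:MS}(i) there are no exceptional times.

The unstable roots are not real, because $P>0$ in $[0,\infty)$. For them $\sum\phi_j<n\pi/2\leqslant2\pi$,
which gives the first inclusion. The sum of the stable roots is less than $-e_1$. It follows that each of them
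satisfies ${\rm Re}\,\lambda<-b_3$. (If $n=4$ and they are real, note that both exceed $-b_4$, since $P(\lambda)<0$.)
If they are not real, then $\sum\phi_j>3\pi/2$, so $N=3$. If they are real, the components of their eigenvectors
alternate in sign, and the direction of each nontrivial solution in $E^s$ tends to that of an eigenvector.
Then $N=3$ for large $t$, and so for all $t$ by Lemma \ref{lem:MS}(i). This proves \eqref{EuEs}.

A homoclinic solution $z$ solves \eqref{lin} with $p=\int_0^1g'(sz)\,ds>0$, and its orbit is tangent to $E^u$ as
$t\to-\infty$ and to $E^s$ as $t\to\infty$. By \eqref{EuEs}, $N(\mathbf z(t))$ would increase from $1$ to $3$,
contradicting Lemma \ref{lem:MS}(i).
\end{proof}

\subsection{An inequality for Floquet multipliers}
The next result concerns linear equations only. The case $p\equiv p_*$ shows that its constant is optimal.

\begin{prop}\label{prop:floquet}
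Let $p$ be continuous, positive and $T$-periodic, and let $\mu_1,\dots,\mu_n$ be the Floquet multipliers of
\eqref{lin}, ordered so that $|\mu_1|\geqslant\cdots\geqslant|\mu_n|$. If $\bar p<p_*$, then $|\mu_1\mu_2|<1$.
\end{prop}

\begin{proof}
We assume $|\mu_1\mu_2|\geqslant1$ and prove $\bar p\geqslant p_*$.

\smallskip
{\bf Step 1}. Construction of a positive Wronskian.

For two solutions $y,\tilde y$ of \eqref{lin}, the minors $W_{ij}:=y_i\tilde y_j-y_j\tilde y_i$ satisfy
\begin{equation}\label{comp}
W_{ij}'=-(b_i+b_j)W_{ij}+W_{i+1,j}+W_{i,j+1},\qquad 1\leqslant i<j\leqslant n,
\end{equation}
where $W_{jj}=0$ and $W_{i,n+1}=pW_{1i}$. This linear system is cooperative and irreducible, so its period map is a matrix
with positive entries. This matrix is the second exterior power of the period map of \eqref{lin}, and its spectral radius is
$|\mu_1\mu_2|$. By Perron's theorem, the normalized iterates of $(1,0,\dots,0)\wedge(0,1,0,\dots,0)$ converge to a positive
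eigenvector. This eigenvector is decomposable, being a limit of decomposable $2$-vectors. Hence we can choose
$y,\tilde y$ so that
$$
W_{ij}(t)>0,\qquad W_{ij}(t+T)=|\mu_1\mu_2|\,W_{ij}(t)\qquad(t\in\R,\ 1\leqslant i<j\leqslant n).
$$
Put $W:=W_{12}=y\tilde y'-y'\tilde y$ and $\kappa:=W'/W$. Then $\kappa$ is $T$-periodic and
\begin{equation}\label{kappa}
\kappa=\frac{W_{13}}{W_{12}}-b_1-b_2>-b_1-b_2,\qquad \bar\kappa=\frac1T\ln|\mu_1\mu_2|\geqslant0 .
\end{equation}

\smallskip
{\bf Step 2}. The case $n=3$.

By \eqref{comp} we have $G(D)W=pW$, where
$$
G(x):=\prod_{i<j}(x+b_i+b_j)=x^3+2e_1x^2+(e_1^2+e_2)x+p_* .
$$
We divide by $W$ and take the mean. Since $W''/W=\kappa'+\kappa^2$ and $W'''/W=\kappa''+3\kappa\kappa'+\kappa^3$,
it follows from \eqref{kappa} that
$$
\bar p=p_*+(e_1^2+e_2)\bar\kappa+\ov{\kappa^2(\kappa+2e_1)}\geqslant p_* .
$$

\smallskip
{\bf Step 3}. The case $n=4$: factorization of the equation.

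Put $\sigma:=e_1/4$ and $r_i:=\sigma-b_i$, and write
$$
P(x-\sigma)=\prod_{i=1}^4(x-r_i)=x^4+\alpha_2x^2+\alpha_1x+\alpha_0 .
$$
The numbers $k_j:=r_1+r_{j+1}$ $(j=1,2,3)$ satisfy $|k_2|,|k_3|\leqslant k_1$, by the ordering of the $b_i$.
The functions $Y:=e^{\sigma t}y$ and $\tilde Y:=e^{\sigma t}\tilde y$ are annihilated by $P(D-\sigma)+p$. Their
Wronskian $e^{2\sigma t}W$ is positive, so they are also annihilated by $D^2-kD+V$, where
$$
k:=\kappa+2\sigma,\qquad V:=\frac{Y'\tilde Y''-Y''\tilde Y'}{Y\tilde Y'-Y'\tilde Y}.
$$
Both functions are of class $C^2$. They are $T$-periodic, because they are linear combinations of the ratios $W_{ij}/W$.
By \eqref{kappa},
\begin{equation}\label{k}
k>k_1\geqslant0,\qquad \bar k\geqslant2\sigma .
\end{equation}
Divide $P(D-\sigma)+p$ on the right by $D^2-kD+V$. The remainder has order at most one and annihilates $Y$ and $\tilde Y$,
so it is zero. Thus
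$$
P(D-\sigma)+p=(D^2+AD+B)(D^2-kD+V)
$$
with continuous $A$ and $B$. Comparison of coefficients gives $A=k$ and
\begin{gather*}
B+V=\alpha_2+k^2+2k',\qquad 2V'-k''-kk'+k(V-B)=\alpha_1,\\
V''+kV'+BV=\alpha_0+p .
\end{gather*}
Set $m:=\frac12(\alpha_2+k^2+k')$ and $s:=V-m$. The first relation reads $B=m-s+k'$, and the other two become
\begin{equation}\label{s}
s'+ks=\frac{\alpha_1}2,\qquad \alpha_0+p=V''+(kV)'+m^2-s^2 .
\end{equation}

We claim that $\ov{s^2}\leqslant\frac14\alpha_1^2\,\ov{k^{-2}}$. If $\alpha_1=0$, then $s\equiv0$, since $s$ is periodic and
$k>0$. Let $\alpha_1\neq0$. Then $s'$ would have the same strict sign at all zeros of $s$, so the periodic function $s$ has no zero.
As $\ov{ks}=\alpha_1/2$, the function $\eta:=\alpha_1/(2s)$ is positive. By \eqref{s}, $k=\eta+\eta'/\eta$, and the convexity of
$x^{-2}$ gives
$$
k^{-2}\geqslant\eta^{-2}-2\eta^{-3}(k-\eta)=\eta^{-2}-2\eta^{-4}\eta' .
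$$
The claim follows by taking the mean.

Since $(\alpha_2+k^2)k'$ has mean zero, we also have $\ov{m^2}\geqslant\frac14\ov{(\alpha_2+k^2)^2}$. Therefore \eqref{s} yields
\begin{equation}\label{pG}
\bar p\geqslant\ov{G(k)},\qquad\mbox{where now}\quad G(x):=\frac{(\alpha_2+x^2)^2}4-\frac{\alpha_1^2}{4x^2}-\alpha_0 .
\end{equation}

\smallskip
{\bf Step 4}. The case $n=4$: conclusion.

The polynomial $4x^2G(x)$ is Descartes' resolvent of the quartic $P(x-\sigma)$:
$$
4x^2G(x)=x^6+2\alpha_2x^4+(\alpha_2^2-4\alpha_0)x^2-\alpha_1^2=\prod_{i<j}(x-r_i-r_j)=\prod_{j=1}^3(x^2-k_j^2).
$$
Hence $G$ is increasing in $(k_1,\infty)$, and $G(2\sigma)=e_1^{-2}\prod_{i<j}(b_i+b_j)=p_*$. Moreover,
$\alpha_2\geqslant-\frac32k_1^2$ and $\alpha_1^2\leqslant k_1^6$, so
$$
G''(x)=\alpha_2+3x^2-\frac{3\alpha_1^2}{2x^4}\geqslant0\quad\mbox{for } x>k_1 .
$$
By \eqref{pG}, \eqref{k} and Jensen's inequality, $\bar p\geqslant G(\bar k)\geqslant G(2\sigma)=p_*$.
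\end{proof}

\section{Profiles of the periodic solutions}\label{sec:profile}

In this section $g'(0)\neq p_*$, and $z$ is an arbitrary periodic solution of \eqref{E}. We denote its minimal
period by $2L$ and put
$$
\omega:=\pi/L,\qquad M:=\max z,\qquad v:=z',\qquad p(t):=g'(z(t)).
$$
Then $v$ solves \eqref{lin}. Subsection 4.1 establishes the symmetry of $z$, Subsection 4.2 describes the
shape of $v$, and Subsection 4.3 proves $\bar p<p_*$.

\subsection{Symmetry and integral identities}
The first lemma follows the planar projection argument of \cite{MS}.

\begin{lem}\label{lem:sym}
We have $z(t+L)\equiv-z(t)$. After a shift of time, $z(0)=-M$, $z(L)=M$ and $v>0$ in $(0,L)$.
\end{lem}

\begin{proof}
Each of the functions $v$ and $z(\cdot+s)\pm z$, $s\in\R$, is periodic and solves an equation of the form \eqref{lin} with a
positive coefficient. By Lemma \ref{lem:MS}(i), a nontrivial periodic solution $y$ of such an equation has
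$\mathbf y(t)\in\OO$ for all $t$, so its zeros are simple. Hence the zeros of $v$ are simple, and
\begin{equation}\label{meet}
(z,v)(t_1)=\pm(z,v)(t_2)\quad\Longrightarrow\quad z(t_1+\cdot)\equiv\pm z(t_2+\cdot).
\end{equation}
In particular $\Gamma:=\{(z(t),v(t)):t\in\R\}$ is a Jordan curve.

Let $\dots,m_j,M_j,m_{j+1},\dots$ be the successive local minimum and maximum values of $z$. The arc of $\Gamma$ from
$(m_j,0)$ to $(M_j,0)$ is a graph in the upper half plane. Suppose that $m_{j+1}>m_j$. Then the next upper arc starts below
this graph, and by \eqref{meet} it cannot meet it. So $M_{j+1}<M_j$. The same argument for the lower arcs gives
$m_{j+2}>m_{j+1}$, and induction contradicts periodicity. Thus the periodic sequence $m_j$ is constant. By \eqref{meet},
$z$ has one minimum and one maximum per period.

The mean of \eqref{E} gives $\ov{e_nz+g(z)}=0$, so $z$ changes sign and $\Gamma$ encloses the origin. The curve $-\Gamma$ also
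encloses the origin and bounds the same area. Hence it meets $\Gamma$, and \eqref{meet} gives $z(\cdot+s)\equiv-z$ for some
$s\in(0,2L)$. Since $2s$ is a period, $s=L$.
\end{proof}

We keep this normalization, and we call a function $f$ \emph{antiperiodic} if $f(t+L)\equiv-f(t)$. Since $z$ is increasing
in $[0,L]$, it follows from $(H)$ that
\begin{equation}\label{bump}
\{t\in(0,L):p(t)>p_0\}\ \mbox{ is an interval (possibly empty) for every } p_0\in\R .
\end{equation}
The number
$$
\vartheta:=\ov{v^2}\big/\big(\omega_0^2\,\ov{z^2}\big)
$$
will measure how close $z$ is to a harmonic oscillation of frequency $\omega_0$.

\begin{lem}\label{lem:id}
We have $\ov{(z'')^2}=\omega_0^2\,\ov{v^2}$, $\ \omega^2/\omega_0^2\leqslant\vartheta<1$, and
\begin{equation}\label{gain}
\frac{g(M)}M\leqslant\frac{\ov{zg(z)}}{\ov{z^2}}\leqslant\vartheta p_*<p_* .
\end{equation}
\end{lem}

\begin{proof}
Multiply \eqref{E} by $v$ and by $z$, take the mean and integrate by parts. In view of \eqref{crit}, we obtain for both values of $n$
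$$
\ov{(z'')^2}=\omega_0^2\,\ov{v^2},\qquad \ov{zg(z)}=\big[\vartheta(p_*+e_n)-e_n\big]\,\ov{z^2}.
$$
The first identity gives $\ov{(z''+\omega_0^2z)^2}=\omega_0^4(1-\vartheta)\ov{z^2}$, so $\vartheta\leqslant1$. If $\vartheta=1$, then
$z''=-\omega_0^2z$ and $g(z)=-P(D)z=p_*z$, contradicting $g'(0)\neq p_*$. The bound $\vartheta\geqslant\omega^2/\omega_0^2$ is
Wirtinger's inequality. Finally, \eqref{gain} follows from the second identity, because $g(\xi)/\xi$ is nonincreasing in $\xi>0$.
\end{proof}

\subsection{Unimodality and log-concavity of the derivative}
We first locate the zeros of the functions $v_j$.

\begin{lem}\label{lem:signs}
There are numbers $0<\tau_n<\cdots<\tau_2<L$ such that, for $2\leqslant j\leqslant n$, $v_j>0$ in $[0,\tau_j)$ and
$v_j<0$ in $(\tau_j,L]$.
\end{lem}

\begin{proof}
We have $v_{n+1}=-pv<0$ in $(\tau_{n+1},\tau_{n+1}+L)$, where $\tau_{n+1}:=0$. Suppose that $v_{j+1}<0$ in
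$(\tau_{j+1},\tau_{j+1}+L)$. Then $e^{b_jt}v_j$ is strictly decreasing there. As $v_j$ is antiperiodic, it has exactly one zero
$\tau_j\in(\tau_{j+1},\tau_{j+1}+L)$, and $v_j<0$ in $(\tau_j,\tau_j+L)$. This defines $0<\tau_n<\cdots<\tau_1$. Since $v_1=v$, the
number $\tau_1$ is an odd multiple of $L$. It remains to show that $\tau_1<3L$.

Because $v_j<0$ in an interval of length $L$, its first harmonic is a negative multiple of $\cos\omega(t-s_j)$ for some
$s_j\in(\tau_j,\tau_j+L)$. From $v_{j+1}=(D+b_j)v_j$ we get
$$
s_j-s_{j+1}\equiv\omega^{-1}\arctan(\omega/b_j)\pmod{2L}.
$$
The left side lies in $(-L,2L)$ and the right side in $(0,L/2)$, so they are equal. Hence
$\tau_1<s_1<s_{n+1}+nL/2<3L$.
\end{proof}

Set $\Lambda:=v'/v$ in $(0,L)$ and $P_1(x):=(x+b_1)(x+b_2)$.

\begin{lem}\label{lem:unimodal}
If $t\in(0,L)$ and $\Lambda(t)\notin(-b_2,-b_1)$, then $\Lambda'(t)<0$. In particular, $v'$ has exactly one zero in $(0,L)$.
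\end{lem}

\begin{proof}
Let $w:=v_3=P_1(D)v$, so that $\Lambda'=w/v-P_1(\Lambda)$. For $t>\tau_3$ we have $w(t)<0$, and the assertion follows.
We show that $\Lambda'<0$ everywhere in $(0,\tau_3]$. In this interval $v>0$, $v_2>0$ and $w\geqslant0$.

Consider $J:=wv'-w'v$. If $n=3$, then $w'=-b_3w-pv$, so
$$
J=w\,(v'+b_3v)+pv^2\geqslant wv_2+pv^2>0\quad\mbox{in }(0,\tau_3].
$$
If $n=4$, put $P_2(x):=(x+b_3)(x+b_4)$. Then $P_2(D)w=-pv$ and
$$
P_2(D)v=w+(b_3+b_4-b_1-b_2)v_2+(b_3-b_1)(b_4-b_1)v\geqslant0\quad\mbox{in }(0,\tau_3].
$$
Hence $J'+(b_3+b_4)J=w\,P_2(D)v+pv^2>0$ there. Since $J(0)=v_3(0)v_2(0)>0$, we again have $J>0$ in $(0,\tau_3]$.

The function $Z:=(v')^2-vv''$ satisfies $Z'+(b_1+b_2)Z=J$ and $Z(0)>0$. Therefore $\Lambda'=-Z/v^2<0$ in $(0,\tau_3]$.
The last assertion holds because $\Lambda'<0$ at every zero of $\Lambda$.
\end{proof}

To treat the remaining values of $\Lambda$ when $n=4$, we need an algebraic estimate.

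\begin{lem}\label{lem:nu}
Let $n=4$. Suppose that
$$
P(x)+p_0=(x-\lambda)(x-\tilde\lambda)\big[(x+\gamma)^2+\nu^2\big]
$$
with $\lambda,\tilde\lambda\in(-b_2,-b_1)$ and $p_0,\gamma,\nu\in\R$. Then $\nu^2<\frac7{10}\omega_0^2$.
\end{lem}

\begin{proof}
We may assume $\tilde\lambda\leqslant\lambda$. Put $d:=b_2-b_1$. We have
$p_0=|P(\lambda)|\leqslant|P_1(\lambda)|(b_4+\lambda)^2$, and likewise for $\tilde\lambda$. Taking $x=-b_4$ we obtain
\begin{equation}\label{nu}
\nu^2\leqslant\frac{p_0}{(b_4+\lambda)(b_4+\tilde\lambda)}\leqslant\big(|P_1(\lambda)|\,|P_1(\tilde\lambda)|\big)^{1/2}\leqslant\frac{d^2}4 .
\end{equation}
On the other hand, $b_2,b_3,b_4\geqslant d$ and
$$
\omega_0^2=\frac{b_2b_3b_4+b_1(b_2b_3+b_2b_4+b_3b_4)}{b_2+b_3+b_4+b_1}
\geqslant\Big(\frac1{b_2b_3}+\frac1{b_2b_4}+\frac1{b_3b_4}\Big)^{-1}\geqslant\frac{d^2}3 .
$$

{\it Case 1: $b_4\geqslant\frac65d$.} The last estimate then improves to $\omega_0^2\geqslant\frac38d^2$, and \eqref{nu} gives
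$\nu^2\leqslant\frac23\omega_0^2$.

{\it Case 2: $b_4<\frac65d$.} By Rolle's theorem, $P'$ vanishes at some point $-b_1-\xi\in[\tilde\lambda,\lambda]$. There
$$
\frac1\xi=\sum_{i=2}^4\frac1{b_i-b_1-\xi}\geqslant\frac3{b_4-\xi},
$$
so $0<-b_1-\lambda\leqslant\xi\leqslant b_4/4<0.3\,d$. Hence $|P_1(\lambda)|\leqslant0.21\,d^2$, and \eqref{nu} gives
$\nu^2\leqslant(0.21/4)^{1/2}d^2<0.23\,d^2<\frac7{10}\omega_0^2$.
\end{proof}

\begin{prop}\label{prop:logconcave}
Assume that $n=3$, or $b_1=b_2$, or $\omega^2\geqslant\frac7{10}\omega_0^2$. Then $\Lambda'<0$ in $(0,L)$.
\end{prop}

\begin{proof}
Otherwise, by Lemma \ref{lem:unimodal}, there is $t_*\in(0,L)$ with $\Lambda'(t_*)=0$ and
$\lambda:=\Lambda(t_*)\in(-b_2,-b_1)$. In particular $b_1<b_2$. Put $p_0:=-P(\lambda)>0$. The polynomial $P+p_0$ is positive at
$-b_2$ and at $-b_1$, so it has a second root $\tilde\lambda\in(-b_2,-b_1)$, counted with multiplicity. Write
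$$
P(x)+p_0=(x-\lambda)(x-\tilde\lambda)R(x),\qquad y:=(D-\lambda)v,\qquad h:=R(D)y .
$$
The functions $y$ and $h$ are antiperiodic. Since $y=(\Lambda-\lambda)v$ in $(0,L)$,
\begin{equation}\label{double}
y=y'=0\quad\mbox{at } t_* \mbox{ and at } t_*+L .
\end{equation}

\smallskip
{\bf Step 1}. The function $h$ has exactly one zero in $[0,L]$, and it changes sign there.

By a telescoping sum,
$$
(x-\lambda)R(x)=\frac{P(x)-P(\tilde\lambda)}{x-\tilde\lambda}=\sum_{j=1}^nc_j\prod_{i<j}(x+b_i),
\qquad c_j:=\prod_{i>j}(\tilde\lambda+b_i)>0 .
$$
Thus $h=\sum c_jv_j$, and Lemma \ref{lem:signs} gives $h(0)>0>h(L)$. Moreover,
$$
\big(e^{-\tilde\lambda t}h\big)'=e^{-\tilde\lambda t}\,(p_0-p)\,v .
$$
By \eqref{bump}, there are $0\leqslant t_1\leqslant t_2\leqslant L$ such that $e^{-\tilde\lambda t}h$ is nondecreasing in $[0,t_1]$,
strictly decreasing in $[t_1,t_2]$ and nondecreasing in $[t_2,L]$. So $h>0$ in $[0,t_1]$, $h<0$ in $[t_2,L]$, and $h$ has exactly
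one zero in between.

\smallskip
{\bf Step 2}. We derive a contradiction.

By Step 1, $h$ has exactly one zero $\tau$ in $[t_*,t_*+L)$, and it changes sign at $\tau$. By \eqref{double} and integration by parts,
\begin{equation}\label{orth}
\int_{t_*}^{t_*+L}\varphi h\,dt=0\quad\mbox{whenever } R(-D)\varphi=0 .
\end{equation}
If $n=3$, then $R$ has degree one. So $h(t_*)=0$, that is, $\tau=t_*$, and we take for $\varphi$ an exponential function.
If $n=4$, we take a nontrivial solution $\varphi$ with $\varphi(\tau)=0$. It changes sign at $\tau$. If the roots of $R$ are real,
it has no other zero. If they are $-\gamma\pm i\nu$ with $\nu>0$, its zeros are $\pi/\nu$ apart, and $\pi/\nu>\pi/\omega=L$ by
Lemma \ref{lem:nu}. In every case $\varphi h$ has one strict sign in $(t_*,t_*+L)\setminus\{\tau\}$, which contradicts \eqref{orth}.
\end{proof}

\subsection{The mean slope along a periodic solution}
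Define $\varrho$ in $(-M,M)$ by $\varrho(z(t)):=1/v(t)$ for $0<t<L$, and put
$$
f(x):=\frac ML\big[\varrho(Mx)+\varrho(-Mx)\big],\qquad 0\leqslant x<1 .
$$
Then $f$ is a probability density, and $\ov{F(z)}=\int_0^1F(Mx)f(x)\,dx$ for every even continuous function $F$.

\begin{lem}\label{lem:mean}
{\rm (i)} If $\Lambda'<0$ in $(0,L)$, then $\bar p\leqslant g(M)/M$.

{\rm (ii)} In any case, $\bar p\leqslant\frac43\,\ov{zg(z)}\big/\ov{z^2}$.
\end{lem}

\begin{proof}
(i). Regarded as a function of $z$, the positive function $v$ has derivative $\Lambda$, so it is concave. Hence $\varrho$ is convex
and $f$ is nondecreasing. Since $g'$ is nonincreasing in $[0,M]$, Chebyshev's integral inequality gives
$$
\bar p=\int_0^1g'(Mx)f(x)\,dx\leqslant\int_0^1g'(Mx)\,dx=\frac{g(M)}M .
$$

(ii). By Lemma \ref{lem:unimodal}, $\varrho$ first decreases and then increases. So on any compact interval its maximum is attained
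at an end point, and therefore
\begin{equation}\label{half}
f(x)\leqslant2f(\tilde x)\quad\mbox{for } 0\leqslant x\leqslant\tilde x<1 .
\end{equation}
Put $\psi(x):=g(Mx)/M$ and $I:=\int_0^1x^2f\,dx$. We have to prove
$$
I\int_0^1\psi'f\,dx\leqslant\frac43\int_0^1x\psi f\,dx .
$$
This inequality is linear in $\psi$. Since $\psi$ is concave and increasing with $\psi(0)=0$, it is an integral of the functions
$\min\{x,\xi\}$, $\xi\in(0,1]$, with respect to a positive measure. So we may assume $\psi(x)=\min\{x,\xi\}$. Set
$$
c:=\frac1\xi\int_0^\xi f\,dx,\qquad \Delta:=\int_\xi^1x(1-x)f\,dx .
$$
Then $\int_0^1\psi'f\,dx=c\xi$ and $\int_0^1x\psi f\,dx\geqslant\xi(I+\Delta)$. It is thus enough to show that
$(c-\frac43)I\leqslant\frac43\Delta$, and we may assume $c>\frac43$.

By \eqref{half}, $f\geqslant c/2$ in $[\xi,1)$. Hence $1\geqslant c\xi+c(1-\xi)/2$, that is, $2-c\geqslant c\xi$. In particular
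$\xi<\frac12$. The same lower bound for $f$ gives $\Delta\geqslant\frac c{12}-\frac c4\xi^2$ and
$$
I=1-\int_0^1(1-x^2)f\,dx\leqslant1-c\xi(1-\xi^2)-\frac c2\Big(\frac23-\xi+\frac{\xi^3}3\Big)\leqslant1-\frac c3 .
$$
Consequently,
$$
\frac43\Delta-\Big(c-\frac43\Big)I\geqslant\frac{(2-c)^2-c\xi^2}3\geqslant\frac{(c^2-c)\xi^2}3\geqslant0 .
$$
This proves (ii).
\end{proof}

Part (ii) suffices when $z$ is far from a harmonic oscillation. In the opposite case we can bound the period, so that
Proposition \ref{prop:logconcave} applies.

\begin{lem}\label{lem:period}
If $\vartheta\geqslant\frac34$, then $\omega^2>\frac7{10}\omega_0^2$.
\end{lem}

\begin{proof}
{\bf Step 1}. We show that $\big|\int_0^Lve^{i\omega t}dt\big|\geqslant\frac12\int_0^Lv\,dt=M$.

For this step we rescale time so that $L=\pi$. Let $t_0$ be the maximum point of $v$, and put
$\chi(t):=\cos\big(t-\frac{\pi+t_0}3\big)-\frac12$. The subset of $[0,\pi]$ where $\chi\geqslant0$ is the interval
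$[\frac{t_0}3,\frac{2\pi+t_0}3]$, which contains $t_0$. With $\ell:=\pi-t_0$,
$$
\frac1\ell\int_{t_0}^\pi\chi\,dt=F(\ell)-\frac12,\qquad F(\ell):=\frac{\sin(\ell/2)}{\ell/2}\,\cos\Big(\frac\pi3-\frac\ell6\Big).
$$
The function $F$ is log-concave in $[0,\pi]$, $F(0)=\frac12$ and $F(\pi)=\sqrt3/\pi>\frac12$. So $\int_{t_0}^\pi\chi\,dt\geqslant0$, and
by the sign pattern of $\chi$ we have $\int_{t_0}^s\chi\,dt\geqslant0$ for all $s\in[t_0,\pi]$. The reflection $t\mapsto\pi-t$ gives
$\int_s^{t_0}\chi\,dt\geqslant0$ for $s\in[0,t_0]$. By Lemma \ref{lem:unimodal}, every nonempty superlevel set of $v$ in $[0,\pi]$ is an interval
containing $t_0$. Hence $\int_0^\pi v\chi\,dt\geqslant0$, which gives the desired inequality.

\smallskip
{\bf Step 2}. We use the Fourier series $z=\sum_{j\ {\rm odd}}\hat z_je^{ij\omega t}$.

For $j=1,3,5,\dots$ we have $|\hat z_j|=\frac1{j\pi}\big|\int_0^Lve^{ij\omega t}dt\big|\leqslant\frac{2M}{j\pi}$, and Step 1 gives
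$|\hat z_1|\geqslant M/\pi$. The weights $a_j:=2|\hat z_j|^2/\ov{z^2}$ have sum $1$. Since
$4(3^{-2}+5^{-2}+\cdots)=\frac{\pi^2}2-4<1$, we obtain $a_1\geqslant\frac12$.

Let $q:=\omega^2/\omega_0^2$. By Parseval's identity and Lemma \ref{lem:id},
$$
\sum a_j\,j^2q=\vartheta,\qquad \sum a_j\,(j^2q)^2=\vartheta .
$$
Therefore
$$
\frac12(q-\vartheta)^2\leqslant\sum a_j(j^2q-\vartheta)^2=\vartheta(1-\vartheta)\leqslant\frac3{16},
$$
so $q\geqslant\frac34-\sqrt{3/8}>\frac18$. As $j$ is odd, we also have
$$
0\leqslant\sum a_j(j^2q-q)(j^2q-9q)=9q^2-(10q-1)\vartheta\leqslant\frac34\,(12q^2-10q+1).
$$
The last polynomial is negative in $[\frac18,\frac7{10}]$. Hence $q>\frac7{10}$.
\end{proof}

\begin{prop}\label{prop:stable}
Assume $g'(0)\neq p_*$. Then every periodic solution $z$ of \eqref{E} satisfies $\ov{g'(z)}<p_*$, and $n-1$ of its
Floquet multipliers lie in the open unit disc.
\end{prop}

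\begin{proof}
If $\vartheta<\frac34$, then Lemma \ref{lem:mean}(ii) and \eqref{gain} give $\bar p\leqslant\frac43\vartheta p_*<p_*$.
If $\vartheta\geqslant\frac34$, then $\Lambda'<0$ in $(0,L)$ by Lemma \ref{lem:period} and Proposition \ref{prop:logconcave}.
In this case Lemma \ref{lem:mean}(i) and \eqref{gain} give $\bar p\leqslant g(M)/M<p_*$.
Now Proposition \ref{prop:floquet} yields $|\mu_2|^2\leqslant|\mu_1\mu_2|<1$.
\end{proof}

\section{Long time behavior of the solutions}

We use the classical theorem on orbital stability (see \cite[Chapter IX, Theorem 11.1]{Har}): if $n-1$ multipliers of a periodic orbit
of a $C^1$ system in $\R^n$ lie in the open unit disc, then all nearby solutions converge to the orbit with asymptotic phase,
at a fixed exponential rate. By Proposition \ref{prop:stable}, this applies to every periodic orbit of \eqref{S} when
$g'(0)\neq p_*$. In particular, the basin of attraction of each periodic orbit is open.

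\begin{lem}\label{lem:bounded}
If $g'(\infty)<p_*$, then every solution of \eqref{S} is bounded on $[0,\infty)$.
\end{lem}

\begin{proof}
We have $g(z)=g'(\infty)z+o(|z|)$ as $|z|\to\infty$. So \eqref{S} has the form $x'=Ax+o(|x|)$ as $|x|\to\infty$, where the matrix $A$ has the
characteristic polynomial $P+g'(\infty)$ and is therefore stable. Let $Q$ be the positive definite matrix with
$A^{\top}Q+QA=-{\rm Id}$. Then $x^{\top}Qx$ decreases along solutions whenever $|x|$ is large.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:small}.}
By Lemmas \ref{lem:bounded} and \ref{lem:limit}, $\R^n$ is the disjoint union of $W^s$ and the basins of the periodic orbits.
All these sets are open, and $W^s\neq\emptyset$. Since $\R^n$ is connected, $W^s=\R^n$. \qed

\medskip
\noindent
{\it Proof of Theorem \ref{thm:main}.}
The set $W^s$ is a countable union of $C^1$ images of balls of dimension $n-2$. So $\Omega:=\R^n\setminus W^s$ is not empty.
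We check that it is connected. For $a\in\Omega$, the set
$$
C_a:=\{a+s(w-a):w\in W^s,\ s\geqslant1\}
$$
is a countable union of $C^1$ images of subsets of $\R^{n-1}$, and hence has Lebesgue measure zero. Given $a,a'\in\Omega$, choose
$c\notin C_a\cup C_{a'}$. Then the segments $[a,c]$ and $[c,a']$ lie in $\Omega$.

By Lemmas \ref{lem:bounded} and \ref{lem:limit}, $\Omega$ is the disjoint union of the basins of the periodic orbits. These basins
are open and nonempty, so there is exactly one of them. This proves (i). Part (ii) is contained in Proposition \ref{prop:stable}.
Since the basin is all of $\Omega$, part (iii) follows from the theorem on orbital stability. \qed

\medskip
\noindent
{\it Proof of Theorem \ref{thm:large}.}
Here $g(M)/M\geqslant g'(\infty)\geqslant p_*$ for all $M>0$. By \eqref{gain} there is no periodic orbit. So, by Lemma
\ref{lem:limit}, every solution which is bounded on $[0,\infty)$ starts in $W^s$. \qed

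\medskip
\noindent
{\it Proof of Theorem \ref{thm:profile}.}
Part (i) follows from Lemmas \ref{lem:sym} and \ref{lem:unimodal}, and part (ii) from Lemma \ref{lem:id} and Proposition
\ref{prop:stable}. The upper half of the curve $(z,z')$ is a graph over $[-M,M]$ with slope $\Lambda$, and the lower half is its
reflection in the origin. Hence (iii) follows from Proposition \ref{prop:logconcave}. \qed

\end{document}
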